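# Non-smooth saddle-node bifurcations are open and dense

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuhrmann proved that, for Diophantine forcing, some $C^2$-open set of families of quasiperiodically forced monotone interval maps undergoes a non-smooth saddle-node bifurcation. We show that this set can be taken open and *dense* among concave saddle-node families. This holds for every Diophantine frequency vector in dimension $d\ge2$ and for almost every frequency when $d=1$. For $d=1$ we also find the exact arithmetic condition under which a non-empty open set exists. Finally, we show that robustness always fails below $C^2$.

## 1. Introduction

### 1.1 Setting

Let $\omega\in\mathbb T^d$, with $1,\omega_1,\dots,\omega_d$ rationally independent. Write $\|\cdot\|$ for the Euclidean distance to the integer lattice. We call $\omega$ *Diophantine* if $\|n\omega\|\ge cn^{-\tau}$ for some $c,\tau>0$ and all $n\ge1$. Put
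$$\beta(\omega)=\limsup_{n\to\infty}\frac1n\log\frac1{\|n\omega\|}.$$

We study skew products $(\theta,x)\mapsto(\theta+\omega,f(\theta,x))$ in the strip $\mathbb T^d\times[0,1]$. A prime on a fibre map denotes the derivative in the fibre variable. Let $\mathcal M$ be the open set of $f\in C^2(\mathbb T^d\times[0,1],\mathbb R)$ with
$$f'>0,\qquad f''<0,\qquad f(\theta,0)<0,\qquad f(\theta,1)<1 .$$
An *invariant graph* is a Borel function $\phi:\mathbb T^d\to[0,1]$ with $f(\theta,\phi(\theta))=\phi(\theta+\omega)$ for all $\theta$. Its exponent is $\Lambda(\phi)=\int\log f'(\theta,\phi(\theta))\,d\theta$.

Let $\mathcal S_\omega$ be the set of continuous paths $(f_t)_{t\in[0,1]}$ in $\mathcal M$ such that $\partial_tf_t$ is continuous and negative, $f_0$ has two disjoint continuous invariant graphs, and $f_1$ has no invariant graph. These are the standard saddle-node hypotheses, with strict inequalities so that they are open. As in [F1], we use the metric
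$$\sup_t\big(\|f_t-\tilde f_t\|_{C^2}+\|\partial_tf_t-\partial_t\tilde f_t\|_{C^0}\big).$$

By [AJ, Theorem 6.1], each such family has a critical parameter $t_c$, with two continuous invariant graphs for $t<t_c$ and none for $t>t_c$. At $t_c$ there are two possibilities.

- All invariant graphs agree almost everywhere. The bifurcation is then called *smooth*.
- There are an attracting and a repelling graph which differ almost everywhere but agree on a residual set. The bifurcation is then called *non-smooth*, and the attractor is a strange non-chaotic attractor.

Let $\mathcal N_\omega\subset\mathcal S_\omega$ be the set of families with a non-smooth bifurcation.

### 1.2 Previous results

The best general result I know is Fuhrmann's theorem [F1]: *for Diophantine $\omega$, non-smooth bifurcations occur on a non-empty $C^2$-open set of families.* It builds on work of Young [Y], Bjerklöv [B] and Jäger [J]. The open set consists of families with very strong contraction and expansion. Later papers describe the attractors [FGJ], treat flows [F2] and give applications [RFJ].

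For one-frequency Schrödinger cocycles with $C^2$ cosine-type potentials at large coupling, positivity of the Lyapunov exponent is known for Diophantine frequencies [WZ] and weakly Liouville frequencies [LK]. In the opposite direction, zero exponents are generic on the spectrum in the $C^0$ category [BDJ], and positivity is not an open property in the smooth category [WY].

### 1.3 New results

**Theorem A (density).** *Let $\omega$ be Diophantine. Suppose that for some integer $r\ge2$,*
$$\liminf_{k\in\mathbb Z^d,\ |k|\to\infty}|k|^{r/2}\,\log|k|\;\|k\cdot\omega\|=0.\tag{L$_r$}$$
*Then $\mathcal N_\omega$ contains an open and dense subset of $\mathcal S_\omega$.*

*Moreover, a family with $f_{t_c}\in C^r$ can be moved into the interior of $\mathcal N_\omega$ by adding a $t$-independent function of arbitrarily small $C^r$ norm. If $f_{t_c}\in C^\infty$, this function can be chosen to depend on $\theta$ only.*

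By Dirichlet's theorem, (L$_r$) holds for every $\omega$ when $r<2d$. By the Khintchine–Groshev theorem, almost every $\omega$ satisfies $\|k\cdot\omega\|<|k|^{-d}(\log|k|\log\log|k|)^{-1}$ infinitely often, and hence (L$_{2d}$).

So non-smooth bifurcations are open and dense **for every Diophantine $\omega$ if $d\ge2$, and for almost every $\omega$ if $d=1$**. No strong contraction or expansion is needed. For almost every $\omega$, even an unforced $C^\infty$ saddle-node becomes robustly non-smooth under arbitrarily $C^{2d}$-small forcing.

**Corollary.** *Under the hypotheses of Theorem A, for an open and dense set of $V\in C^r(\mathbb T^d)$ the operator $\psi\mapsto-\psi_{n+1}-\psi_{n-1}+V(\theta+n\omega)\psi_n$ has positive Lyapunov exponent at the bottom of its spectrum.*

**Theorem B (optimal arithmetic condition).**

1. *If $\beta(\omega)<\infty$, then $\mathcal N_\omega$ has non-empty interior. This holds for every $d$.*
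2. *If $d=1$ and $\beta(\omega)=\infty$, then the families with a smooth bifurcation form a dense $G_\delta$ subset of $\mathcal S_\omega$.*

*Thus, for $d=1$, the set $\mathcal N_\omega$ has non-empty interior if and only if $\beta(\omega)<\infty$.*

**Theorem C (optimal regularity).** *Let $\omega$ be any rationally independent vector, $(f_t)\in\mathcal S_\omega$ and $\varepsilon>0$. There is $W\in C^1(\mathbb T^d)$ with*
$$\|W\|_{C^1}\le\varepsilon,\qquad|\nabla W(\theta+\xi)-\nabla W(\theta)|\le\varepsilon|\xi|\log(1/|\xi|)\quad(0<|\xi|\le1/2),$$
*such that $(f_t+W)$ has a smooth bifurcation. In particular, no family in $\mathcal S_\omega$ stays non-smooth under all small $C^{1,\alpha}$ perturbations, for any $\alpha<1$.*

I do not decide density for the Diophantine numbers that fail (L$_2$), a null set which contains the golden mean. I also do not decide whether $\beta<\infty$ is necessary when $d\ge2$.

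**Sources of the methods.** Section 3 is a variant of the multiscale scheme of [Y, B, J, F1], arranged to allow very weak hyperbolicity. Section 4 uses a resonant cosine followed by a small bump, as in the destruction of invariant tori [CW]. Section 6 constructs a discrete analogue of a canard cycle on the torus [GI]. Section 7 is related to the regularising effect of repulsive interactions [BCLR].

## 2. Critical maps

For a continuous function $f$ on the strip, define
$$E(f)=\max_{\phi:\mathbb T^d\to[0,1]}\ \inf_\theta\,\big[f(\theta,\phi(\theta))-\phi(\theta+\omega)\big].$$
No regularity is required of $\phi$, so the maximum exists by Tychonoff's theorem. We call $\phi$ a *subsolution* if the infimum is non-negative.

The functional $E$ is monotone and satisfies $E(f+c)=E(f)+c$, so it is 1-Lipschitz in the sup norm. If $f$ is concave in $x$, averaging the functions $\phi$ shows that $V\mapsto E(f+V)$ is concave on $C(\mathbb T^d)$.

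**Lemma 1.** *Let $f\in\mathcal M$ and $\kappa=\min|f''|$. Then $f$ has an invariant graph if and only if $E(f)\ge0$. In that case:*

*(a) There are invariant graphs $0<v\le u<1$ such that every subsolution lies between them. We call $g=u-v$ the gap.*

*(b) $E(f)\le\inf g\le\sqrt{8E(f)/\kappa}$.*

*(c) Either $g=0$ a.e. or $g>0$ a.e. With $c=\kappa/(2\max f')$, we have $\Lambda(u)\le-c\int g$ and $\Lambda(v)\ge c\int g$ in the second case. If some invariant graph has exponent $0$, then $g=0$ a.e. and $E(f)=0$.*

*Proof.* Invariant graphs are subsolutions. Conversely, let $\phi$ be a subsolution. Put $u_0=1$, $v_0=0$ and
$$u_{n+1}(\theta+\omega)=f(\theta,u_n(\theta)),\qquad f(\theta,v_{n+1}(\theta))=v_n(\theta+\omega).$$
By induction these are well-defined continuous functions with $v_n\le v_{n+1}\le\phi\le u_{n+1}\le u_n$. Their limits give (a).

If $\phi$ is optimal for $E(f)$, then $u\ge\phi+E(f)\ge v+E(f)$. By concavity, $\phi_*=(u+v)/2$ satisfies
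$$f(\theta,\phi_*(\theta))\ge\phi_*(\theta+\omega)+\kappa g(\theta)^2/8.\tag{2.1}$$
This proves (b).

For invariant graphs $\phi\le\psi$, the set $\{\phi=\psi\}$ is invariant, so it has measure $0$ or $1$. Suppose it is null, and let $s(\theta)$ be the slope of the chord of $f(\theta,\cdot)$ between the two graphs. Then $\log s$ is bounded and is the coboundary of the measurable function $\log(\psi-\phi)$, so $\int\log s=0$. Also
$$\log f'(\theta,\psi)+c(\psi-\phi)\le\log s\le\log f'(\theta,\phi)-c(\psi-\phi).$$
Integrating gives the bounds in (c). It also shows that a graph of exponent $0$ agrees a.e. with both $u$ and $v$. Then $E(f)=0$ by (b). ∎

Lemma 1 uses only the continuity of $f,f',f''$. It therefore also applies to the maps in Theorem C.

**Lemma 2.** *Let $F\in\mathcal M\cap C^r$ with $r\ge 2$, and suppose $h=E(F)>0$. Then $u,v\in C^r$. If $Q\ge2$ bounds $\|F\|_{C^r}$, $1/F'$ and $1/h$, then $\|u\|_{C^r},\|v\|_{C^r}\le Q^{C(r,d)}$. The graphs depend continuously on $F$ in the $C^2$ topology.*

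*Proof.* Define a positive operator by $(T\xi)(\theta+\omega)=F'(\theta,u(\theta))\xi(\theta)$. Let $\phi$ be optimal for $E(F)$, and put $\zeta=u-\phi\in[h,1]$. Concavity gives $T\zeta+h\le\zeta$. Hence
$$\sum_{n\ge0}T^n1\le1/h,\qquad T^n1\le(1-h)^n/h.$$
Concavity also gives $0\le u_n-u\le T^n1$. So $u$ is continuous and depends continuously on $F$ in $C^0$. Moreover $\|(1-T)^{-1}\|\le1/h$ on $C(\mathbb T^d)$.

Apply the implicit function theorem at $(0,u)\in\mathbb R^d\times C(\mathbb T^d)$ to the $C^r$ map
$$(s,\xi)\mapsto\xi(\cdot+\omega)-F(\cdot+s,\xi(\cdot)).$$
Its local zero set is $\{(s,u(\cdot+s))\}$, so $u\in C^r$. Differentiating the invariance equation expresses $(1-T)\partial^\alpha u$ as a polynomial in derivatives of $F$ and lower derivatives of $u$. The bounds and the continuity follow by induction on $|\alpha|$.

For $v$, use the operator $\xi\mapsto\xi(\cdot+\omega)/F'(\cdot,v)$ and the function $\phi-v$, with $h/Q$ in place of $h$. ∎

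### Reduction to single maps

Call $f\in\mathcal M$ *critical* if $E(f)=0$. Call a critical map *non-smooth* if $g>0$ a.e. Call it *robust* if every critical map in some $C^2$ neighbourhood of it is non-smooth.

By Lemmas 1 and 2, the endpoint conditions defining $\mathcal S_\omega$ say that $E(f_0)>0>E(f_1)$. The parameter $t_c$ is the zero of the strictly decreasing function $E(f_t)$. So $f_{t_c}$ depends continuously on the family, and a family whose critical map is robust lies in the interior of $\mathcal N_\omega$.

If $\tilde f$ is critical and close to $f_{t_c}$, then $(f_t+\tilde f-f_{t_c})$ is a nearby family with critical map $\tilde f$. It therefore suffices to perturb critical maps. Finally, every $C^r$ critical map is a $C^r$ limit of $C^\infty$ critical maps: approximate it, and subtract the value of $E$.

### Normal coordinates and bumps

If $E(F)>0$, the coordinate $y=(x-v(\theta))/g(\theta)$ turns $F$ into a family $H_\theta$ of increasing, strictly concave diffeomorphisms of $[0,1]$. Write $H^n_\theta=H_{\theta+(n-1)\omega}\circ\dots\circ H_\theta$ and $Z(y)=y/(1-y)$.

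The quotient $Z(H_\theta(y))/Z(y)$ is the ratio of the chord slopes of $F$ over $[v,x]$ and $[x,u]$. These slopes differ by at least $\kappa g/2$. Hence
$$Z(H_\theta(y))\ge e^{c_0g(\theta)}Z(y),\tag{2.2}$$
where $c_0\in(0,1]$ depends only on $\kappa$ and $\max F'$.

In this coordinate, $F(\theta,x)-W(\theta+\omega)$ becomes
$$y\mapsto H_\theta(y)-w(\theta+\omega),\qquad w=W/g.\tag{2.3}$$
If $W\ge0$, its invariant graphs are subsolutions of $F$, so they lie in $0\le y\le1$.

**Lemma 3.** *Let $M>0$ be continuous on $\mathbb T^d$. Let $B$ be a closed ball with centre $\theta_0$ and radius $\rho<1/4$. There are $\theta_*\in\operatorname{int}B$ and $W\in C^\infty$, supported in $\operatorname{int}B$, such that*
$$0\le W\le(1-\|\theta-\theta_*\|^2)M\ \text{ on }B,\qquad W(\theta_*)=M(\theta_*),\tag{2.4}$$
*and $\|W\|_{C^j}\le C_jM(\theta_0)\rho^{-j}$ for all $j$.*

*Proof.* Fix a smooth $\chi$ supported in the open unit ball, with $0\le\chi\le\chi(0)=1$. Let $a\le M(\theta_0)$ be the largest number with $a\chi((\theta-\theta_0)/\rho)\le M$ on $B$, and let $\theta_*$ be a point of equality. Take $W=a\chi((\theta-\theta_0)/\rho)(1-\|\theta-\theta_*\|^2)$. ∎

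## 3. A criterion for robustness

In this section $\partial$ denotes the derivative in $\theta$ along an arbitrary unit vector. Let $H_\theta$ be a $C^2$ family of increasing, strictly concave diffeomorphisms of $[0,1]$. Let $w\ge0$ be a $C^2$ function vanishing outside a closed ball $B$ of radius $\rho<1/4$. For constants $K\ge100$ and $1/K\le\lambda\le\log K$, consider the following conditions.

**(H1)** The first and second derivatives of $w(\theta)$, $H_\theta(y)$ and $H^{-1}_\theta(y)$ are bounded by $K$, and
$$|\partial^2H_\theta^{\pm1}(y)|\le K\min(y,1-y)+K^{-10}.$$

**(H2)** $Z(H^n_\theta(y))\ge K^{-1}e^{\lambda n}Z(y)$ for all $\theta$, all $n\ge0$ and $0<y<1$.

**(H3)** The set $\{w\ge1-1/K\}$ is empty, or lies in a closed ball $B'$ of radius less than $1/4$ on which $\partial^2w\le-1/K$.

**(H4)** For all $n\ge1$,
$$\sum_{1\le j\le n,\ \|j\omega\|\le2\rho}\log\frac K{\|j\omega\|}\ \le\ 10^{-6}\,\frac{\lambda^2}{\log K}\,n .$$

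**Proposition 4.** *Assume (H1)–(H4). If the map (2.3) has an invariant graph in $[0,1]$, then it has two that differ on a set of positive measure.*

*Proof.* Write $\theta_j=\theta+j\omega$. A *trajectory* over $\theta$ is a sequence in $[0,1]$ with
$$y_j^+=y_j^--w(\theta_j),\qquad y_{j+1}^-=H_{\theta_j}(y_j^+).$$
By assumption there is a bi-infinite trajectory over every $\theta$. Comparison with it shows that the following $C^2$ functions are well defined:

- $\phi_n(\theta)$ is the value $y_0^-$ of the trajectory with $y^+_{-n}=1$;
- $\psi_n(\theta)$ is the value $y_0^+$ of the trajectory with $y^-_n=0$.

It also shows that $G_n=\phi_n-w-\psi_n$ is non-negative. The sequences $\phi_n-w$ and $\psi_n$ converge monotonically to invariant graphs. So it suffices to prove that $\inf_n\int G_n>0$.

The time reversal $\tilde y_j^\pm=1-y_{-j}^\mp$ preserves the hypotheses and exchanges $1-\phi_n$ with $\psi_n$. Every estimate on the past therefore has a counterpart for the future.

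Put $N=\lceil100\lambda^{-1}\log K\rceil$. We shall use
$$e^{\lambda N}\ge K^{100},\qquad N\le101\lambda^{-1}\log K,\qquad\sum_{i\ge0}e^{-\lambda i/2}\le3K.$$
Define compact sets
$$I_N=B,\qquad I_n=\{\theta\in I_{n-1}:G_n(\theta)\le e^{-\lambda n/4}\}\quad(n>N).$$

A time $j$ is a *kick* if $\theta_j\in B$. Its *depth* is $m_j=\sup\{n:\theta_j\in I_n\}\ge N$. An integer interval is *complete* if it contains $[j-2m_j,j+2m_j]$ for each kick $j$ in it.

An interval $[a,b]$ whose endpoints are not kicks is *passable* if the trajectory with $y_a=1/2$ exists up to time $b$ and has $y_b\ge1/2$. Passability is preserved by concatenation and by time reversal.

We prove two statements by induction on $n$.

- **(D$_n$)** For $N<k\le n$, the set $I_k$ is empty or is a convex subset of $B'$ of diameter at most $Ke^{-\lambda k/8}$.
- **(P$_n$)** Over any $\theta$, every complete interval whose kicks have depth at most $n$ is passable.

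(D$_N$) is vacuous, and (P$_{N-1}$) holds because $H_\theta(y)\ge y$. Let $n\ge N$ and assume (D$_n$) and (P$_{n-1}$). In Steps 1–3, fix $\theta\in I_n$.

**Step 1: counting returns.** For a kick $j\ne0$, put $\bar m_j=\min(m_j,n)$. Both $\theta$ and $\theta_j$ lie in $I_{\bar m_j}$. By (D$_n$), or by the bound on $N$ when $\bar m_j=N$,
$$\bar m_j\le101\lambda^{-1}\log(K/\|j\omega\|).$$
Summing over kicks, (H4) gives
$$\sum_{0<|j|\le s}\bar m_j\le\frac{\lambda s}{1000\log K}\le\frac s{1000}\qquad(s\ge1).\tag{3.1}$$

Call a time *covered* if it lies in $[j-2\bar m_j,j+2\bar m_j]$ for some kick $j\neq0$, and *free* otherwise. Only kicks with $|j|\le2s$ can cover times in $[-s,s]$. So (3.1) implies:

- at most $\lambda s/(100\log K)$ times in $[-s,s]$ are covered;
- all times in $[-3N,3N]$ are free;
- all kicks with $0<|j|<1000n$ have depth less than $n$.

In particular we can choose free times $-s_-$ and $s_+$ with $n<s_\pm\le2n$. By (P$_{n-1}$), any two free times in $[-2n,-1]$ bound a passable interval.

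**Step 2: contraction.** Let $\underline y$ be the trajectory starting from $1/2$ at time $-s_-$. It exists up to $\underline y_0^-$ and is at least $1/2$ at all free times in $[-s_-,-1]$. The same holds for any trajectory starting at time $-n-1$ between $\underline y^+_{-n-1}$ and $1$. For such a trajectory put
$$z_i=y^+_{-i},\qquad A_{k,j}=\prod_{i=j+1}^kH'_{\theta_{-i}}(z_i)\qquad(0\le j\le k\le n+1).$$

For $y\ge1/2$, concavity and (H2) give
$$(H^l)'(y)\le4\big(1-H^l(1/4)\big)\le12Ke^{-\lambda l}\le K^2e^{-\lambda l}.$$
Suppose $b$ of the times in $[-k,-j-1]$ are covered. Each contributes a factor at most $K$ to $A_{k,j}$. The other times form at most $b+1$ runs without kicks. Since $e^\lambda\le K$, Step 1 gives
$$A_{k,j}\le K^{2+4b}e^{-\lambda(k-j)}\le K^2e^{\lambda k/25}e^{-\lambda(k-j)}.\tag{3.2}$$
Here $b=0$ if $k\le3N$. By the mean value theorem,
$$0\le\phi_{n+1}(\theta)-\underline y_0^-\le K^2e^{-\lambda(n+1)/2}.\tag{3.3}$$

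**Step 3: second derivatives.** We claim that
$$|\partial^2\phi_{n+1}(\theta)|\le K^{-2},\qquad|\partial^2\psi_{n+1}(\theta)|\le K^{-2}.\tag{3.4}$$
By symmetry it suffices to treat $\phi_{n+1}$. If $n+1\le3N$, then $\phi_{n+1}=1$ near $\theta$. Otherwise consider the trajectory with $z_{n+1}=1$. The chain rule gives
$$\partial z_j=\sum_{k=j}^nA_{k,j}\big[(\partial H)_{\theta_{-k-1}}(z_{k+1})-\partial w(\theta_{-k})\big].\tag{3.5}$$
By (3.2), $1+|\partial z_j|\le K^5e^{\lambda j/25}$.

For small $j$ we can do better. Since $z_{3N}\ge1/2$, (H2) gives $1-z_k\le K^{-99}$ for $1\le k\le2N$. Since $H_\theta(1)\equiv1$, we have $|\partial H_\theta(y)|\le K(1-y)$. So for $1\le j\le N$, the terms of (3.5) with $k<2N$ total at most $3K^{-95}$. The other terms total at most $6K^4e^{-23\lambda N/25}\le6K^{-88}$. Hence $|\partial z_j|\le K^{-80}$ for $1\le j\le N$.

Differentiating twice gives
$$\partial^2\phi_{n+1}=\sum_{j=1}^{n+1}A_{j-1,0}R_j-\sum_{j=1}^nA_{j,0}\,\partial^2w(\theta_{-j}),$$
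where $R_j=\partial^2H+2(\partial H')\partial z_j+H''(\partial z_j)^2$ is evaluated at $(\theta_{-j},z_j)$.

For $j\le N$, the $w$-terms vanish and $|R_j|\le2K^{-10}$ by (H1). These indices contribute at most $6K^{-7}$. For $j>N$ we have $|R_j|\le K^{11}e^{2\lambda j/25}$, so the index $j$ contributes at most $2K^{14}e^{-\lambda j/2}$. These contributions total at most $6K^{-35}$. This proves (3.4).

**Step 4: proof of (D$_{n+1}$).** Assume $I_{n+1}\neq\emptyset$. If $n=N$, then $G_{N+1}=1-w$ on $B$. So $I_{N+1}$ is a sublevel set in $B'$ of $1-w$, and $\partial^2(1-w)\ge1/K$ there. If $n>N$, then (H3) and (3.4) give $\partial^2G_{n+1}\ge1/(2K)$ on the convex set $I_n$.

In both cases $I_{n+1}$ is convex. At the midpoint of two of its points at distance $D$,
$$0\le G_{n+1}\le e^{-\lambda(n+1)/4}-D^2/(16K).$$
This gives the diameter bound.

**Step 5: proof of (P$_n$).** Let $[a,b]$ be complete, with all depths at most $n$. We induct on its number of kicks. If no kick has depth $n$, apply (P$_{n-1}$). Otherwise shift time so that $0$ is a kick of depth exactly $n$. Then $\theta\in I_n$ and $G_{n+1}(\theta)>e^{-\lambda(n+1)/4}$.

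Let $\overline y$ be the backward trajectory from the value $1/2$ at time $s_+$. By (3.3) and its time reversal,
$$\underline y_0^--w(\theta)-\overline y_0^+\ \ge\ G_{n+1}(\theta)-2K^2e^{-\lambda(n+1)/2}>0.$$
So $\underline y$ continues above $\overline y$, and $[-s_-,s_+]$ is passable. This interval lies in $[-2n,2n]\subset[a,b]$. Since its endpoints are free, $[a,-s_-]$ and $[s_+,b]$ are complete, and they have fewer kicks. Concatenation proves (P$_n$) and closes the induction.

**Step 6: conclusion.** By compactness there is $\theta\in B$ of maximal depth, possibly infinite. Take $n$ equal to that depth, or let $n\to\infty$. Then (3.1) holds with $m_j$ in place of $\bar m_j$. Define free times using the $m_j$. Any two negative free times bound a complete interval, which is therefore passable.

Fix $k$, and let $t<-k$ be such that $t-1$ and $t$ are free. Comparison with the trajectory from $1/2$ at a free time before $t-k$ gives $\phi_k(\theta_t)\ge H_{\theta_{t-1}}(1/2)$. Passability of $[t,-1]$ gives $\psi_k(\theta_t)\le1/2$. Also $w(\theta_t)=0$. Thus
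$$G_k(\theta_t)\ge c:=\min_{\vartheta}H_\vartheta(1/2)-1/2>0.$$
Such times $t$ have lower density greater than $1/2$ among the negative integers. Unique ergodicity gives $\int G_k\ge c/2$ for every $k$. ∎

**Proposition 5.** *Let $F\in\mathcal M\cap C^3$ have $E(F)>0$, gap $g$ and normal form $H$. Let $W\in C^3$ be supported in a ball $B$ of radius $\rho<1/4$ and satisfy (2.4) with $M=g$. Suppose there are $Q\ge10$, $L\in\mathbb N$ and $\lambda\ge1/Q$, with $e^{\lambda L}\le Q$, such that:*

1. *the $C^3$ norms of $H$, $H^{-1}$ and $w=W/g$ are at most $Q$;*
2. *$Z(H^L_\theta(y))\ge e^{2\lambda L}Z(y)$ for all $\theta$ and $0<y<1$;*
3. *(H4) holds with $K=Q^{10}$.*

*Then $F(\theta,x)-sW(\theta+\omega)$ is critical and robust for some $s\in(0,1]$.*

*Proof.* For $s=1$, every invariant graph has $y=0$ at $\theta_*$, because $w(\theta_*)=1$. So $E\le0$ by Lemma 1(b). Hence the map is critical for some $s\in(0,1]$. Fix this $s$.

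Every nearby map has the form $\tilde F-sW(\cdot+\omega)$ with $\tilde F$ close to $F$. By Lemma 2, the data $\tilde H^{\pm1}$ and $sW/\tilde g$ are $C^2$-close to $H^{\pm1}$ and $sw$. We check (H1)–(H3) for these data.

For (H1), note that $\partial^2H^{\pm1}$ vanishes at $y=0,1$ and is $Q$-Lipschitz in $y$. The term $K^{-10}$ absorbs the perturbation.

For (H2), the quotient $Z(\tilde H^L(y))/Z(y)$ is a ratio of chord slopes. So it depends continuously on $\tilde H\in C^1$, uniformly in $\theta$ and $y$, and it stays above $e^{\lambda L}$. Since $\tilde H_\theta(y)\ge y$, iteration gives (H2).

For (H3), (2.4) gives $\partial^2w(\theta_*)\le-2$. Thus $\partial^2w\le-1$ on the ball $B'$ of radius $1/Q$ about $\theta_*$, and $w\le1-Q^{-2}$ outside $B'$. If $s\ge1/2$, this gives (H3) for all nearby data. If $s<1/2$, the set in (H3) is empty.

By Proposition 4, every nearby critical map is non-smooth. ∎

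## 4. Proof of Theorem A

Let $f$ be a $C^\infty$ critical map and let $0<\varepsilon<1$. By Section 2, it suffices to make $f$ robust by adding a function of $\theta$ whose $C^r$ norm is $O(\varepsilon)$.

Let $|k|\to\infty$ along a sequence realising (L$_r$). The constants $c,C$ below do not depend on $k$. Put
$$\ell=\|k\cdot\omega\|^{-1},\qquad\gamma=\varepsilon|k|^{-r},\qquad\rho=\ell^{-3\tau},\qquad h=\rho^{2r+2},\qquad L=\lceil2\ell\rceil .$$
We have $\ell=A_k|k|^{r/2}\log|k|$ with $A_k\to\infty$. Hence
$$\sqrt\gamma\,\ell/\log\ell\to\infty.\tag{4.1}$$
In particular $\ell\ge|k|$ and $\gamma\ge\ell^{-2}$ for large $k$.

**The resonant perturbation.** By concavity of $E$, one of the two functions $V=\pm\gamma\cos(2\pi k\cdot\theta)$ satisfies $E(f+V)\le0$. For this sign set
$$F=f+V-E(f+V)+h.$$
Then $F\in\mathcal M$ for large $k$, $E(F)=h$, and $\|F-f\|_{C^r}\le(2\pi)^r\varepsilon+o(1)$. Moreover $F\ge f+\gamma/2$ wherever $V\ge\gamma/2$.

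Let $u,v,g$ belong to $F$. By Lemma 1,
$$h\le\min g\le C\sqrt h=C\rho^{r+1}.\tag{4.2}$$
The next lemma shows that the gap is much larger on average along every orbit.

**Lemma 6.** *For large $k$ and every $\theta$, we have $\sum_{j=0}^{L-1}g(\theta+j\omega)\ge1$.*

*Proof.* Suppose this fails for some $\theta$. The phase $k\cdot\theta_j$ moves in steps of length $1/\ell$, and $V\ge\gamma/2$ on an arc of phases of length $1/3$. So among the $L$ times there is a run of $n+1$ consecutive ones, with $n\ge\ell/4$, on which $V\ge\gamma/2$. Relabel them $0,\dots,n$.

Put $g_j=g(\theta_j)$, $a_j=F'(\theta_j,u(\theta_j))$ and $p_j=a_0\cdots a_{j-1}$. By the mean value theorem, $|\log a_j-\log(g_{j+1}/g_j)|\le Cg_j$. Since $\sum g_j<1$ and $h\le g_j\le1$, we get
$$ch\le p_j\le C/h.$$

Let $(x_j)$ be an orbit of the original map $f$ in $[0,1]$ over these base points. It exists because $f$ is critical. Put $z_j=u(\theta_j)-x_j$. We have $x_{j+1}\le F(\theta_j,x_j)-\gamma/2$, so Taylor's formula gives
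$$z_{j+1}\ge a_jz_j+\tfrac\kappa2z_j^2+\tfrac\gamma2\ge a_jz_j+c\sqrt\gamma\,|z_j|+\tfrac\gamma4.$$
Thus $\zeta_j=z_j/p_j$ satisfies
$$|\zeta_j|\le C/h,\qquad\zeta_{j+1}-\zeta_j\ge c\sqrt\gamma\,|\zeta_j|+c\gamma h.$$

Let $m=\lfloor n/2\rfloor$. Either $\zeta_{m+1}\ge c\gamma h/2$ or $\zeta_m\le-c\gamma h/2$. In the first case $|\zeta_j|$ grows by a factor at least $1+c\sqrt\gamma$ at each step forward from $m+1$. In the second case it does so at each step backward from $m$. Either way,
$$e^{c\sqrt\gamma\,\ell}\le C\gamma^{-1}h^{-2}\le\ell^{C}.$$
This contradicts (4.1). ∎

**The bump.** Apply Lemma 3 to $M=g$ and the ball of radius $\rho$ centred at a minimum of $g$. By (4.2), $\|W\|_{C^r}\le C\rho\to0$. We verify the hypotheses of Proposition 5 with $\lambda=c_0/(2L)$.

The quantities $\|F\|_{C^3}$, $1/h$ and $1/\rho$ are bounded by powers of $\ell$. By Lemma 2, condition 1 holds with $Q=\ell^{C}$, and $\lambda\ge1/Q$, $e^{\lambda L}\le Q$. Condition 2 follows from (2.2) and Lemma 6.

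For condition 3, the Diophantine property shows that integers $j\ge0$ with $\|j\omega\|\le s$ are at least $cs^{-1/\tau}$ apart. So at most $Cns^{1/\tau}$ of them lie in $[1,n]$. Summing over dyadic values $s\le2\rho$ bounds the left side of (H4) by
$$Cn\rho^{1/\tau}\log(K/\rho)\le Cn\ell^{-3}\log\ell.$$
The right side is at least $cn\ell^{-2}/\log\ell$. So (H4) holds for large $k$.

Proposition 5 gives a robust critical map $F-sW(\cdot+\omega)$. It differs from $f$ by a function of $\theta$ of $C^r$ norm at most $(2\pi)^r\varepsilon+o(1)$. Since (L$_r$) implies (L$_2$), Theorem A follows. ∎

**Proof of the Corollary.** The bottom $e(V)$ of the spectrum does not depend on $\theta$ and is continuous in $V$. It is the largest energy at which the eigenvalue equation has a positive solution on $\mathbb Z$ [T, §2.3].

Positive solutions at this energy correspond, through $x_n=\psi_n/\psi_{n-1}$, to positive orbits of
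$$f_V(\theta,x)=V(\theta)-e(V)-1/x.$$
These orbits lie in $(1/R,R)$ for any $R>\max(1,\max V-e(V))$, and $R$ can be chosen locally constant in $V$. After rescaling $[1/R,R]$ to $[0,1]$, the map $f_V$ is a critical element of $\mathcal M$.

By the proof above, $f_V$ is robust for a $C^r$-dense set of $V$, and this set is open. For such $V$, in the original coordinate, $\int\log u=-\Lambda(u)/2>0$. So for almost every $\theta$ some solution grows exponentially. ∎

## 5. Proof of Theorem B(1)

For $s>0$, let $q(s)$ be the least $q\ge1$ with $\|q\omega\|\le2s$. Integers $j\ge0$ with $\|j\omega\|\le s$ are at least $q(s)$ apart. Hence
$$\nu_n(s):=\#\{1\le j\le n:\|j\omega\|\le s\}\le n/q(s).\tag{5.1}$$

**Lemma 7.** *If $\|j\omega\|\ge e^{-bj}$ for all $j\ge1$, with $b>0$, then*
$$\sum_{j=1}^n\log^+\frac1{\|j\omega\|}\le(b+17)n .$$

*Proof.* The sum equals $\int_0^1\nu_n(s)\,ds/s$. Fix $s$, and write $q=q(s)$ and $\delta=\|q\omega\|=|q\omega-p|\le2s$, with $p\in\mathbb Z^d$. By minimality of $q$, the point $p/q$ has order exactly $q$ in $\mathbb T^d$.

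If $q>n$ or $q\ge1/(4s)$, then $\nu_n(s)\le4sn$. Assume neither holds, and let $0<j<1/(2\delta)$. If $q\nmid j$, then
$$\|j\omega\|\ge(1-j\delta)/q>1/(2q)>2s.$$
If $j=iq$, then $\|j\omega\|=i\delta$. So a half-open interval of length $1/(2\delta)$ contains at most $1+2s/\delta\le4s/\delta$ integers $j$ with $\|j\omega\|\le s$. If $n\ge1/(2\delta)$, it follows that $\nu_n(s)\le16sn$.

The remaining values of $s$ have $q\le n<1/(2\delta)$. They all share the same $q$. Indeed, two such pairs satisfy $|q'p-qp'|\le q'\delta+q\delta'<1$, so $p/q=p'/q'$. These values of $s$ lie in $[\delta/2,1]$. By (5.1) they contribute at most $(n/q)\log(2/\delta)\le(b+1)n$ to the integral. ∎

Assume $\beta(\omega)<\infty$, so that Lemma 7 applies for some $b$. For large $R$, consider
$$H(y)=\frac{Ry}{1+(R-1)y}\qquad\text{on }[-1/(2R),2].$$
Rescaling this interval to $[0,1]$ gives $F\in\mathcal M$ with $E(F)>0$. Its normal form is $H|_{[0,1]}$, and $Z(H(y))=RZ(y)$.

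Take $w$ from Lemma 3 with $M=1$, and put $W=gw$. For fixed $\rho$ and large $R$, conditions 1 and 2 of Proposition 5 hold with $Q=R^4$, $L=1$ and $\lambda=\frac12\log R$. By (5.1) and Lemma 7, condition 3 holds if
$$\frac{40\log R}{q(2\rho)}+b+17\le\frac{10^{-6}}{160}\log R.$$
Since $q(2\rho)\to\infty$ as $\rho\to0$, we achieve this by choosing first $\rho$ small and then $R$ large.

We obtain a robust critical map $f$. For small $\varepsilon>0$, the family $f+\varepsilon(1-2t)$ lies in the interior of $\mathcal N_\omega$. ∎

## 6. Proof of Theorem B(2)

On critical maps, $\int g=\inf_n\int(u_n-v_n)$ is upper semicontinuous. So the families with a smooth bifurcation form a $G_\delta$ set.

For density, let $f$ be a $C^\infty$ non-smooth critical map, and fix $r\ge2$. We construct a $C^r$-close map with an invariant graph of exponent zero. By Lemma 1(c), this suffices.

Choose reduced fractions $p/q$ with $q\to\infty$ such that $\delta=|q\omega-p|$ satisfies $q^{-1}\log(1/\delta)\to\infty$. Reflecting $\theta$ if necessary, assume $q\omega=p+\delta$. Call a quantity *moderate* if it is at most $e^{Cq}$, where $C$ may depend on the order of differentiation but not on $q$. Then $\delta$ times a moderate quantity tends to $0$.

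Put $\rho=q^{-2}$, $h=\rho^{2r+2}$ and $F=f+h$. Let $u,v,g,H$ belong to $F$. The invariant graphs of $f$ are subsolutions of $F$, so $\int g$ is bounded below independently of $q$. By Lemma 1(c),
$$\Lambda(u)\le-c,\qquad\Lambda(v)\ge c.\tag{6.1}$$
Translate $\theta$ so that $g(2\rho)=\min g\le C\rho^{r+1}$.

Let $P_\theta=H^q_\theta$. It maps the fibre over $\theta$ to the fibre over $\theta+\delta$. It is obtained from the $q$-th iterate of $F$ by affine coordinate changes, whose derivatives and inverse slopes are bounded by powers of $q$, by Lemma 2. So all derivatives of $P^{\pm1}$ are moderate. All terms in the chain rule for the second fibre derivative of the iterate are negative, so $-P''\ge e^{-Cq}$.

On $D=[0,1/q-\rho]$ we construct a smooth function $y$ with values in $[0,1]$, which goes from $1$ down to $0$ and back to $1$. Its *defect*
$$U(\theta)=g(\theta+\delta)\big[P_\theta(y(\theta))-y(\theta+\delta)\big]$$
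will tend to zero in $C^r$.

**Step 1: the descent.** Put $R(\theta,y)=g(\theta)(P_\theta(y)-y)$. It is strictly concave in $y$ and vanishes at $y=0,1$. Let $M(\theta)$ be its maximum, attained at $y_c(\theta)$. These functions have moderate derivatives, and $e^{-Cq}\le M\le g$.

Taylor's formula gives $M-R=(y-y_c)^2a$, where $a\ge e^{-Cq}$ has moderate derivatives. Put $z=(y-y_c)\sqrt a$. Then $z'=-R'/(2z)\ge e^{-Cq}$. So $z(\theta,\cdot)$ is a diffeomorphism from $[0,1]$ onto $[-\sqrt M,\sqrt M]$, and its inverse has moderate derivatives.

Apply Lemma 3 to $M$ and $B=[\rho,3\rho]$. Then $\|W\|_{C^r}\le C\rho$. On $B$ we can write $M-W=(\theta-\theta_*)^2b(\theta)$, where $b\ge M$ has moderate derivatives. Define $y$ on $B$ by
$$z(\theta,y(\theta))=(\theta_*-\theta)\sqrt{b(\theta)}.$$
This function has moderate derivatives and solves $R(\theta,y(\theta))=W(\theta)$. It equals $1$ near $\rho$ and $0$ near $3\rho$. Extend it by these constants to $[0,5\rho]$. On $[0,4\rho]$ we then have $\|U-W\|_{C^r}\le\delta e^{Cq}$.

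**Step 2: the ascent.** Let $s\in[8\rho,1/q-8\rho]$. Fix a smooth $\sigma:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. On $[s,s+\delta]$ set
$$Y(\theta)=\tfrac12+\sigma\Big(\frac{\theta-s}\delta\Big)\big(P_{\theta-\delta}(\tfrac12)-\tfrac12\big).$$
Extend $Y$ to $[s-3\rho,s+3\rho]$ by the rule $Y(\theta+\delta)=P_\theta(Y(\theta))$. The result is smooth. It is at least $1/2$ to the right of $s$ and at most $1/2$ to the left.

By (2.2), $Z(P_\theta(y))\ge e^{c_0h}Z(y)$. So for large $q$,
$$1-Y\le e^{-ch\rho/\delta}\le\exp(-\delta^{-1/2})\qquad\text{on }[s+\rho/2,s+3\rho].$$
The same bound holds for $Y$ on $[s-3\rho,s-\rho/2]$.

To the right of $s$, any product of consecutive factors $P'_\theta(Y(\theta))$ along the recursion is at most $2$. Indeed, it is the derivative of an increasing concave self-map of $[0,1]$ at a point $\ge1/2$.

Differentiate the recursion $j$ times. This gives a linear recursion for $Y^{(j)}$ with those factors as coefficients. Its inhomogeneous term is a polynomial in lower derivatives of $Y$, with moderate coefficients. There are at most $1/\delta$ steps, so induction on $j$ gives $|Y^{(j)}|\le\delta^{-C_j}$. The same argument with $P^{-1}$ works to the left of $s$.

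By interpolation between $C^0$ and $C^{2r}$, the functions $1-Y$ and $Y$ have $C^r$ norm at most $\delta$ on their respective intervals above. Take a cutoff $\chi((\theta-s)/\rho)$ equal to $1$ on $[s-\rho,s+\rho]$ and supported in $(s-2\rho,s+2\rho)$. On $D\cap[5\rho,\infty)$ set
$$y=\chi Y\quad(\theta\le s),\qquad y=1-\chi(1-Y)\quad(\theta\ge s).$$

The defect vanishes on $[s-\rho,s+\rho-\delta]$. Elsewhere to the right of $4\rho$, both $y$ and $y(\cdot+\delta)$ are within $C\delta\rho^{-r}$ in $C^r$ of the same constant, $0$ or $1$. That constant is fixed by $P$. Together with Step 1,
$$\|U\|_{C^r(D)}\le C\rho+\delta e^{Cq}\to0,$$
uniformly in $s$. Here $y$ is extended by $1$ outside $D$, so $U$ vanishes near the endpoints of $D$.

**Step 3: closing the curve.** The intervals $D+j\omega$, $0\le j<q$, are separated by gaps of length at least $\rho-\delta>\delta$. Define a smooth curve $\Phi_s$ as follows. Over $\theta+j\omega$, with $\theta\in D$ and $0\le j<q$, its normal coordinate is $H^j_\theta(y(\theta))$. Elsewhere $\Phi_s=u$.

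The function $\hat U(\theta)=F(\theta,\Phi_s(\theta))-\Phi_s(\theta+\omega)$ vanishes outside $D+(q-1)\omega$. On that interval it is a translate of $U$. So $\Phi_s$ is an invariant graph of $F-\hat U$, and $F-\hat U\to f$ in $C^r$.

The exponent $\Lambda(\Phi_s)=\int\log f'(\theta,\Phi_s(\theta))\,d\theta$ is continuous in $s$. For $s=8\rho$, the curve equals $u$ outside a set of measure $O(q\rho)=O(1/q)$. For $s=1/q-8\rho$, it equals $v$ outside such a set. By (6.1), for large $q$ the exponent changes sign, so it vanishes for some $s$. ∎

## 7. Proof of Theorem C

Let $f=f_{t_c}$. It suffices to prove the theorem for small $\varepsilon$, with $C(d)\varepsilon$ in place of $\varepsilon$. In this section $t$ is the time of the heat semigroup $e^{t\Delta}$ on $\mathbb T^d$.

Let $\mathcal K$ be the closure in $C(\mathbb T^d)$ of the set of functions
$$\int_0^1t\,\Delta e^{t\Delta}\sigma_t\,dt,\qquad\text{with }\sigma\text{ measurable and }|\sigma_t(\theta)|\le\varepsilon.$$
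For $t\le1$ we have $\|D^j\Delta e^{t\Delta}\sigma_t\|_\infty\le C\varepsilon t^{-1-j/2}$. So each $V\in\mathcal K$ satisfies $\|V\|_{C^1}\le C\varepsilon$ and, for $0<|\xi|\le1/2$,
$$|\nabla V(\theta+\xi)-\nabla V(\theta)|\le C\varepsilon\int_0^1\min(t^{-1/2},|\xi|t^{-1})\,dt\le C\varepsilon|\xi|\log(1/|\xi|).$$
In particular $\mathcal K$ is compact, and it is convex. For a finite measure $\nu$,
$$\max_{V\in\mathcal K}\int V\,d\nu=\varepsilon\int_0^1t\,\|\Delta e^{t\Delta}\nu\|_{L^1}\,dt.\tag{7.1}$$

Choose $W\in\mathcal K$ maximising $E(f+W)$, and call the maximum $m$. Then $|m|\le C\varepsilon$, and $E(f+W-m)=0$. Let $u,v,g$ belong to $f+W-m$. We show that $g=0$ a.e., so that $W-m$ is the required perturbation.

**Step 1: a dual measure.** The set $\{V:E(f+V)>m\}$ is open, convex and disjoint from $\mathcal K$. It is stable under adding non-negative functions. So the Hahn–Banach theorem separates it from $\mathcal K$ by a probability measure $\mu$.

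For any continuous $V$ and $\eta>0$, this set contains $V-E(f+V)+m+\eta$. Therefore
$$\int V\,d\mu-E(f+V)+m\ \ge\ \max_{V_1\in\mathcal K}\int V_1\,d\mu.$$
Taking $V=W$ shows that $W$ attains the maximum on the right. Hence
$$E(f+V)-m\le\int(V-W)\,d\mu\qquad(V\in C(\mathbb T^d)).\tag{7.2}$$

**Step 2: smoothing subsolutions.** Since $f\in C^2$ and $f''\le-\kappa$, Taylor's formula gives
$$f(\theta+\xi,\tilde x)\le f(\theta,x)+\nabla_\theta f(\theta,x)\cdot\xi+f'(\theta,x)(\tilde x-x)+C|\xi|^2.$$
The mixed term has been absorbed by $-\kappa(\tilde x-x)^2/2$.

Suppose $V$ is bounded and Borel, and a Borel function $\phi:\mathbb T^d\to[0,1]$ satisfies
$$f(\theta,\phi(\theta))+V(\theta)\ge\phi(\theta+\omega)+m\quad\text{for all }\theta.\tag{7.3}$$
Put $x=e^{s\Delta}\phi(\theta)$ and $\tilde x=\phi(\theta+\xi)$, and average over a centred Gaussian $\xi$ of covariance $2sI$. The linear terms vanish, and we get $E(f+e^{s\Delta}V)\ge m-Cs$. By (7.2),
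$$\int(W-e^{s\Delta}V)\,d\mu\le Cs.\tag{7.4}$$

**Step 3: $\mu$ is absolutely continuous.** The pair $V=W$, $\phi=u$ satisfies (7.3). Put $a(t)=\|\Delta e^{t\Delta}\mu\|_{L^1}$. By Step 1 and (7.1),
$$\int W\,d\mu=\varepsilon\int_0^1t\,a(t)\,dt,\qquad\int e^{s\Delta}W\,d\mu\le\varepsilon\int_0^1t\,a(t+s)\,dt.$$
So for $0<s<1$, (7.4) gives
$$\varepsilon s\int_s^1a(t)\,dt\le Cs+\varepsilon\int_1^{1+s}a(t)\,dt\le C's.$$
Thus $\int_0^1a(t)\,dt<\infty$. Since $a(t)=\|\partial_te^{t\Delta}\mu\|_{L^1}$, the functions $e^{t\Delta}\mu$ converge in $L^1$ as $t\to0$. Hence $\mu$ has an $L^1$ density.

**Step 4: the gap vanishes.** By (2.1), the pair $V=W-\kappa g^2/8$, $\phi=(u+v)/2$ also satisfies (7.3). Let $s\to0$ in (7.4), using $e^{s\Delta}\mu\to\mu$ in $L^1$. We obtain $\int g^2\,d\mu=0$.

So $g$ vanishes on a set of positive Lebesgue measure. By Lemma 1(c), it vanishes almost everywhere. ∎
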